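\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\lr#1{\langle#1\rangle}
\def\ri{\rightarrow}
\def\Si{\Sigma}
\def\si{\sigma}
\def\prt{\partial}
\def\bp{\bar\partial}
\def\eps{\varepsilon}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\fM{\mathfrak{M}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Ltop{\Lambda^{\textnormal{top}}_{\C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Stiefel-Whitney classes of index bundles]{Stiefel-Whitney classes of index bundles in open and real Gromov-Witten theory}
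\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Stiefel-Whitney classes of the index bundle of a family of real Cauchy-Riemann operators over an arbitrary compact base. For bordered surfaces, possibly with crosscaps, we express all mod~2 power sum classes of the index through the boundary condition; in degree one, this is Georgieva's holonomy formula. We show that these classes generate exactly the ring for which such an expression exists. The remaining classes are given, for all symmetric surfaces, by an integral over a real linear system of divisors. We also find a closed formula for the holonomy of the determinant line along every loop of symmetric surfaces. As corollaries, we identify the obstruction to a spin$^c$ structure on moduli spaces of maps with spin Lagrangian boundary condition, and confirm an orientability criterion suggested by Georgieva and Zinger when the real locus is empty.
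\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of $J$-holomorphic maps from bordered or symmetric Riemann surfaces are modeled on the kernels and cokernels of real Cauchy-Riemann operators. Their stable tangent bundles are thus index bundles of families of such operators. Counting curves with signs involves only the first Stiefel-Whitney class of these bundles. Refinements of the counts to $K$-theory or bordism involve the higher classes as well, and these are the subject of this paper.\\

The first class was studied for disks in \cite{deS,FOOO} and for bordered surfaces with a fixed complex structure in \cite{Sol}. Georgieva \cite[Theorem 1.1]{Ge} treated any family $D$ on a bundle pair $(E,F)$ over the mapping torus of a diffeomorphism which preserves the orientation and each boundary circle $(\prt\Si)_i$. If $Y_i$ are the boundary tori and $\alpha_i$ is a section of $Y_i\ri S^1$, her formula is
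\begin{equation}\label{ge_eq}
\lr{w_1(\det D),S^1}=\sum_i\Big(\big(\lr{w_1(F),(\prt\Si)_i}+1\big)\lr{w_1(F),\alpha_i}+\lr{w_2(F),Y_i}\Big).
\end{equation}
Georgieva and Zinger extended it to surfaces with crosscaps \cite{GZ1} and determined the effect of interchanging boundary circles \cite{GZ2}. They oriented the moduli spaces of real maps for all involutions on the domain under hypotheses on the target \cite{GZ3,GZ4}. Cr\'etois \cite{Cr1,Cr2} described the determinant line for every symmetric surface in terms of pin structures and an auxiliary double cover associated with real divisors; he eliminated this cover in the separating and spin cases.

Less is known in higher degrees. The index theorem of \cite{AS} describes real index bundles as push-forwards in $K$-theory, but the Chern character loses the mod~2 information. For disks and strips, the index is given by real Bott periodicity. Porcelli and Smith \cite{PS} and Bonciocat \cite{Bon} use this to obtain sufficient conditions for stable complex structures on Floer moduli spaces. We are not aware of an earlier analogue of \eqref{ge_eq} in higher degrees for general families.\\

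We give such an analogue in Theorem~\ref{main_thm} and show in Theorem~\ref{sharp_thm} that it cannot be extended to any further class. In particular, no $w_j(\ind D)$ with $j\geq2$ has a formula in terms of the characteristic classes of $E$ and $F$ alone. Theorem~\ref{total_thm} nevertheless computes all these classes, by replacing the boundary circle in \eqref{ge_eq} with a projective space of divisors. Theorem~\ref{loop_thm} removes all hypotheses on the surface and the monodromy from \eqref{ge_eq} itself. The domains are smooth throughout; we make no claims about compactified moduli spaces.\\

Let $B$ be a compact connected manifold, possibly with boundary. A \textsf{family of symmetric surfaces} is a smooth fiber bundle $X\ri B$, whose fibers are closed connected oriented surfaces of genus $g$, together with a fiberwise orientation-reversing involution $\si$. A \textsf{Real bundle} is a complex vector bundle $E\ri X$ with an antilinear involution covering $\si$. We denote its rank by $n$, its degree on a fiber by $\mu$, and its real part by $F=E^\si\ri X^\si$. A family $D$ of real Cauchy-Riemann operators acts on the invariant sections of $E$. It has an index $\ind D\in KO(B)$, and $w_1(\ind D)=w_1(\det D)$.

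A \textsf{half} of $X$ is a subbundle $X_+$ of bordered surfaces such that
$$X=X_+\cup\si(X_+),\qquad X_+\cap\si(X_+)=\prt X_+\equiv\Gamma,$$
and $\si$ preserves each of the $h$ circles in each fiber of $\Gamma$. The circles not fixed pointwise are the \textsf{crosscaps}. Doubling identifies families of bundle pairs over bordered surfaces with Real bundles over families that have a half without crosscaps, and it preserves the index; see \cite{GZ1}. The monodromy may rotate and permute the circles. We give them the boundary orientation and $\si$-invariant metrics of length $2\pi$.

A \textsf{marking of order} $m\in\{1,2\}$ is a subbundle $Z\subset\Gamma$ consisting of one point (if $m=1$) or one antipodal pair (if $m=2$) on each circle. We allow $m=1$ only in the absence of crosscaps. For $\tau\in S^1=\R/\Z$, let $Z_\tau$ be the rotation of $Z$ by the angle $2\pi\tau/m$. Define a real vector bundle
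$$G\ri B\times S^1,\qquad G_{(b,\tau)}=\Big(\bigoplus_{z\in Z_\tau\cap X_b}E_z\Big)^{\si},$$
and let $G_0\ri B$ be its restriction to $\tau=0$. If $m=1$ and the circles are not permuted, $G$ is the direct sum of the restrictions of $F$ to the components of $\Gamma$.

Markings need not exist. Let $\Pi\!:\cT\ri B$ be the bundle whose fiber consists of all choices $Z$ of an antipodal pair on each circle. The pull-back of $X$ to $\cT$ has a tautological marking of order $2$. Let $\Lambda\ri\cT$ be the rank $h$ bundle of real functions on $Z$ that are odd under the antipodal map.

Denote by $\Theta\ri S^1$ the M\"obius bundle and by $\prt\!:H^{j+1}(B\times S^1)\ri H^j(B)$ integration over $S^1$. For $U\in KO(B)$, let
$$s(U)=\sum_{j\geq0}s_j(U)=\rk U+\frac{w_1(U)+w_3(U)+w_5(U)+\dots}{w(U)}\in H^*(B;\Z_2).$$
The class $s_j$ is the $j$-th \textsf{power sum} of the Stiefel-Whitney roots. For example, $s_1=w_1$, $s_3=w_3+w_1w_2+w_1^3$, and $s_{2j}=s_j^2$.

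\begin{thm}\label{main_thm}
Let $X\ri B$ be a family of symmetric surfaces with a half and $D$ be any family of real Cauchy-Riemann operators on a Real bundle $E\ri X$. For every marking,
\begin{gather}
\ind D\otimes(\Theta-1)=G_0\otimes\Theta-G\quad\text{in }KO(B\times S^1),\label{ko_eq}\\
s(\ind D)=s(G_0)+\frac{\prt w(G)}{w(G_0)}.\label{main_eq}
\end{gather}
Whether or not a marking exists,
\begin{equation}\label{unmarked_eq}
s(\ind D)=\Pi_*\bigg(w_h(\Lambda)\Big(s(G_0)+\frac{\prt w(G)}{w(G_0)}\Big)\bigg),
\end{equation}
where $G\ri\cT\times S^1$ is formed from the tautological marking.
\end{thm}

\begin{remark}
The right-hand side of \eqref{main_eq} is additive in $G$. Its degree one part is
$$\big(\prt w_1(G)+1\big)w_1(G_0)+\prt w_2(G).$$
For $B=S^1$, this gives \eqref{ge_eq} and the crosscap formula of \cite[Theorem 1.1]{GZ1}. If $G$ is orientable, the degree three part is $w_3(G_0)+w_2(G_0)\prt w_2(G)+\prt w_4(G)$. For a fixed disk, \eqref{ko_eq} and \eqref{main_eq} can also be extracted from classical properties of the Bott maps.
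\end{remark}

\begin{thm}\label{sharp_thm}
The following conditions on $P\in\Z_2[w_1,w_2,\dots]$ are equivalent.
\begin{enumerate}
\item $P$ is a polynomial in $s_1,s_3,s_5,\dots$.
\item For every $B$, $P(\ind D)=P(\ind D')$ whenever $D$ and $D'$ are families on bundle pairs $(E,F)$ and $(E',F')$ over $B\times(D^2,\prt D^2)$ with $F\cong F'$ and with the same Maslov index.
\end{enumerate}
They fail for $P=w_j$ if $j\geq2$. For any two pairs as in (2), the bundles $E$ and $E'$ are isomorphic, and their doubles have the same equivariant Stiefel-Whitney classes.
\end{thm}

An analogous phenomenon over closed surfaces appears in \cite{AB}, where Chern classes of index bundles are needed as additional integral generators. To reach the remaining classes, we must use $E$ itself at several points at once.

Let $X\ri B$ now be any family of symmetric surfaces. Choose fiberwise complex structures on $X$ and holomorphic structures on $E$ that are compatible with the involutions. Let $A\ri X$ be a Real fiberwise holomorphic line bundle of degree $k\geq2g$ and put $r=k-g$. The projectivization
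$$\rho\!:\P=\P\big(H^0(A)^\si\big)\ri B$$
is an $\R\P^r$-bundle, whose points are real divisors $Z$. Let $\ell\ri\P$ be the tautological line bundle and $a=w_1(\ell)$. The spaces $H^0(Z;E|_Z)^\si$ of invariant jets of $E$ along $Z$ form a real vector bundle $E_Z\ri\P$ of rank $nk$.

\begin{thm}\label{total_thm}
Let $D$ be any family of real Cauchy-Riemann operators on $E$ and $\nu=r+\mu+n(1-g-k)$. Then,
\begin{equation}\label{total_eq}
w(\ind D)=\rho_*\big((1+a)^\nu\,w(E_Z)\big)\qquad\text{in degrees at most }r.
\end{equation}
Line bundles $A$ of arbitrarily large degree exist if $g\neq1$ or if $X$ has a marking. They always exist after pulling back by a map which is injective on $\Z_2$-cohomology.
\end{thm}

\begin{remark}
For the family $B\times D^2$, we can take $\P=B\times\R\P^k$. If $k=1$, then $E_Z=F$, $\nu=\mu+1$, and \eqref{total_eq} is again \eqref{ge_eq}. If $k=2$, then $\nu=\mu-n+2$ and
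$$w_2(\ind D)=\int_{\R\P^2}\Big(w_4(E_Z)+\nu\,a\,w_3(E_Z)+\binom{\nu}{2}a^2w_2(E_Z)\Big).$$
Here $\R\P^2$ is the union of the open disk, over which $E_Z=E$, and the M\"obius band of unordered pairs $\{x,y\}$ of boundary points; $E_Z=F_x\oplus F_y$ if $x\neq y$.
\end{remark}

In degree one, there is a closed formula even when no half exists. Let $X\ri S^1$ be the mapping torus of any orientation-preserving diffeomorphism $\phi$ of a symmetric surface $(\Si,\si)$ that commutes with $\si$. The quotient $N=X/\si$ is a $3$-manifold with boundary $Y=X^\si$. Each component $Y_i$ of $Y$ is a circle bundle over a circle $S_i$, which covers $S^1$ with some degree $d_i$. Put $\kappa_i=0$ if $Y_i$ is a torus and $\kappa_i=1$ if it is a Klein bottle. Let $\mu_i\in\{0,1\}$ be the value of $w_1(F)$ on a fiber of $Y_i\ri S_i$. Let $\eps(\phi)\in\Z_2$ be $0$ if $\phi$ preserves the orientation of the vector space $H^1(\Si/\si;\R)$ and $1$ otherwise.

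Choose sections $\alpha_i$ of $Y_i\ri S_i$. Since $w_1(N)|_{Y_i}$ is pulled back from $S_i$, we can also choose a surface $C\subset N$ dual to $w_1(N)$ whose boundary is a union of fibers of the $Y_i$. Suppose $\cL$ is a Real line bundle whose real part is orientable along each such fiber. We denote by $e(\cL)\in\Z_2$ the number of zeros on $C$ of a generic invariant section of $\cL$ which does not vanish on $\prt C$.

\begin{thm}\label{loop_thm}
If $D$ is any family of real Cauchy-Riemann operators on a Real bundle $E$ over the mapping torus $X$, then
\begin{equation*}\begin{split}
\lr{w_1(\det D),S^1}={}&n\,\eps(\phi)+e\Big(\Ltop E\otimes\cO\big(-{\textstyle\sum_i}\mu_i\alpha_i\big)\Big)\\
&+\sum_i\Big((\mu_i+1)\lr{w_1(F),\alpha_i}+\lr{w_2(F),Y_i}+\mu_i(d_i+\kappa_i-1)\Big).
\end{split}\end{equation*}
\end{thm}

\begin{remark}
In the setting of \eqref{ge_eq}, $C=\emptyset$, $\eps(\phi)=\kappa_i=0$, and $d_i=1$. In that of \cite{GZ1}, $C$ is the surface swept out by the crosscaps. In general, the relative number $e$ cannot be replaced by equivariant Stiefel-Whitney classes. For example, take $\Si=\C\P^1$, $\si(z)=\bar z$, and $\phi(z)=-z$. The bundle $\cO(1)^{\otimes2}$ has the same such classes as the trivial line bundle, but its determinant line is not orientable.
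\end{remark}

We now turn to applications. Let $W_3$ be the third integral Stiefel-Whitney class, and let $\frac{p_1}{2}$ be the degree four integral class of spin bundles.

\begin{cor}\label{str_cor}
Suppose $X$ has a half and a marking.
\begin{enumerate}
\item The class $\ind D$ underlies a complex virtual bundle if and only if $G=G_0\otimes\Theta$ in $KO(B\times S^1)$.
\item If $G$ is spin, then $\ind D$ is orientable and $W_3(\ind D)=\prt\big(\frac{p_1}{2}(G)\big)$.
\end{enumerate}
\end{cor}

Let $L$ be a Lagrangian submanifold of a symplectic manifold $(M,\omega)$. Denote by $\fM$ the manifold of regular automorphism-free $J$-holomorphic maps to $(M,L)$ from bordered surfaces with $h$ ordered boundary circles, each carrying a marked point. Over a compact codimension zero submanifold $B\subset\fM$, the boundary loops starting at these points define maps $\beta_i\!:B\times S^1\ri L$.

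\begin{cor}\label{open_cor}
For $j\geq1$, $s_j(TB)$ is the degree $j$ part of the right-hand side of \eqref{main_eq} with $G=\bigoplus_i\beta_i^*TL$. If $L$ is spin, then
$$W_3(TB)=\sum_{i=1}^h\prt\big(\beta_i^*\tfrac{p_1}{2}(TL)\big).$$
If in addition $\frac{p_1}{2}(TL)$ is the restriction of a class in $H^4(M;\Z)$, then $B$ is spin$^c$.
\end{cor}

The last statement is a counterpart in $K$-theory of the orientability theorem of \cite{FOOO} for relatively spin Lagrangians. The introduction to \cite{GZ3} suggests that a real square root of $\Ltop TM$ could be replaced in the orientability criterion by the condition that the equivariant $w_2$ of this bundle be a square. The next corollary confirms this when the real locus is empty.

\begin{cor}\label{real_cor}
Let $(M,\omega)$ be a symplectic $2n$-manifold with a fixed-point-free anti-symplectic involution $c$, and let $v\in H^2(M/c;\Z_2)$ be the second Stiefel-Whitney class of the plane bundle $(\Ltop TM)/c$. If $n$ is odd and $Sq^1v=0$, in particular if $v$ is a square, then the manifold of regular automorphism-free real $J$-holomorphic maps to $M$ of any genus and degree is orientable.
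\end{cor}

Section~\ref{prelim_sec} recalls how the index changes under twisting by a divisor. Theorems~\ref{main_thm}, \ref{sharp_thm}, and~\ref{total_thm} are proved in Section~\ref{base_sec}; the idea is to move the divisor in such a way that its line bundle changes only by a real line bundle on the parameter space. Theorem~\ref{loop_thm} is proved in Section~\ref{loop_sec} and the corollaries in Section~\ref{moduli_sec}.

\section{Conventions and preliminaries}\label{prelim_sec}

Cohomology has $\Z_2$-coefficients unless indicated otherwise, and pull-backs by bundle projections are usually omitted from the notation. Given a family $D$, choose linear maps $\varphi_b\!:\R^p\ri\Omega^{0,1}(X_b;E)^\si$, smooth in $b$, so that every $D_b\oplus\varphi_b$ is onto. By definition,
$$\ind D=\ker(D\oplus\varphi)-p\in KO(B).$$
The complex structures and operators compatible with the involutions form a contractible space. Thus, $\ind D$ depends only on the isomorphism class of the Real bundle $E$, and we denote it by $\ind E$. This class is additive in $E$ and natural in $B$, and its rank is $\mu+n(1-g)$. Moreover, $\ind(E\otimes_\R W)=\ind E\otimes W$ for every real vector bundle $W\ri B$.\\

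The next lemma is the family version of a standard exact sequence. Its consequences for determinant lines are used in \cite{Cr1}.

\begin{lem}\label{div_lm}
Let $A$ be a Real fiberwise holomorphic line bundle of degree $k$. Suppose $\psi$ is an invariant smooth section of $A$ which is holomorphic and not identically zero on each fiber, and let $Z$ be its divisor. Then the spaces $H^0(Z_b;E|_{Z_b})^\si$ form a real vector bundle $E_Z\ri B$ of rank $nk$, and
$$\ind E=\ind(E\otimes A^{-1})+E_Z.$$
\end{lem}

\begin{proof}
Locally on $B$, choose holomorphic coordinates and frames near the points of $Z_b$. Taking remainders modulo the Weierstrass polynomials of $\psi$ trivializes the spaces $H^0(Z_b;E|_{Z_b})$. This gives $E_Z$ its bundle structure.

Put $E'=E\otimes A^{-1}$ and choose $\varphi$ as above for the $\bp$-operator on $E'$. Multiplication by $\psi$ maps $H^1(X_b;E')$ onto $H^1(X_b;E)$, since the quotient sheaf has finite support. Thus, $\bp\oplus\psi\varphi$ is onto for $E$. Let $K'$ and $K$ be the two kernel bundles. The map $(\xi,v)\mapsto(\psi\xi,v)$ embeds $K'$ in $K$, and it remains to identify $K/K'$ with $E_Z$.

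Given $(\xi,v)\in K_b$, choose an invariant solution $\zeta$ of $\bp\zeta=-\varphi_b(v)$ near $Z_b$. The section $\xi-\psi\zeta$ is holomorphic near $Z_b$, and its class in $(E_Z)_b$ does not depend on $\zeta$. This class is continuous in $b$, since $\zeta$ can be given locally by a Cauchy transform. It vanishes if and only if $\xi=\psi\xi'$ for a smooth section $\xi'$ with $\bp\xi'=-\varphi_b(v)$, that is, if and only if $(\xi,v)\in K'_b$. We obtain an injection $K/K'\ri E_Z$. Both bundles have rank $nk$ by Riemann-Roch.
\end{proof}

Let $U$ be a virtual real bundle and $\ell$ a real line bundle with $w_1(\ell)=a$. Then,
\begin{equation}\label{tensor_eq}
w(U\otimes\ell)=\sum_{j\geq0}w_j(U)(1+a)^{\rk U-j},
\end{equation}
since both sides are multiplicative in $U$ and agree on line bundles. For $\theta=w_1(\Theta)$, we have $\theta^2=0$, and \eqref{tensor_eq} becomes
\begin{equation}\label{mob_eq}
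w\big(U\otimes(\Theta-1)\big)=1+\theta\,s(U).
\end{equation}
In particular, $s$ is additive.\\

The bundles $\Pi\!:\cT\ri B$ and $\Lambda\ri\cT$ are defined for any bundle $\Gamma\ri B$ whose fibers consist of $h$ circles with metrics; orientations are not needed. Antipodal pairs are used in a related way in \cite{BO}.

\begin{lem}\label{torus_lm}
For every $y\in H^*(B)$, $\Pi_*\big(w_h(\Lambda)\,\Pi^*y\big)=y$.
\end{lem}

\begin{proof}
A fiber of $\Pi$ is a product of $h$ copies of $\R\P^1$, and $\Lambda$ restricts on it to the sum of the $h$ M\"obius bundles. Thus, $\Pi_*w_h(\Lambda)=1$. The claim follows from the projection formula.
\end{proof}

\section{Index bundles over arbitrary bases}\label{base_sec}

We first deduce Theorem~\ref{main_thm} from the following proposition, which involves only the domain. After verifying it, we prove Theorems~\ref{sharp_thm} and~\ref{total_thm}.

\begin{prop}\label{rot_prop}
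Let $Z$ be a marking. The Real line bundles $\cO(-Z_\tau)$ and $\cO(-Z_0)\otimes_\R\Theta$ over the family $X\times S^1\ri B\times S^1$ are isomorphic.
\end{prop}

\begin{proof}[{\bf\emph{Proof of Theorem \ref{main_thm}}}]
Put $V=\ind D$. By Lemma~\ref{div_lm},
$$\ind E(-Z_\tau)=V-G,\qquad \ind E(-Z_0)=V-G_0$$
in $KO(B\times S^1)$. Proposition~\ref{rot_prop} thus gives $(V-G_0)\otimes\Theta=V-G$, which is \eqref{ko_eq}. Equivalently,
\begin{equation}\label{red_eq}
(V-G_0)\otimes(\Theta-1)=G_0-G.
\end{equation}
Since $w(G)=w(G_0)+\theta\,\prt w(G)$, applying \eqref{mob_eq} to \eqref{red_eq} yields
$$1+\theta\,s(V-G_0)=\frac{w(G_0)}{w(G)}=1+\theta\,\frac{\prt w(G)}{w(G_0)}.$$
This proves \eqref{main_eq}. Applying \eqref{main_eq} to the pull-back of the family to $\cT$ and using Lemma~\ref{torus_lm}, we obtain \eqref{unmarked_eq}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition \ref{rot_prop}}}]
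Identify a neighborhood of $\Gamma$ with $\Gamma\times(-\delta,\delta)$ so that $\si(y,t)=(\si(y),-t)$ and $X_+$ is given by $t\leq0$. Let $\vartheta$ be the arc length on each circle measured from a point of $Z$; it is defined modulo $2\pi/m$. The function
$$u=e^{m(t+i\vartheta)}$$
is then well-defined on this neighborhood. The involution $\si$ fixes each circle or rotates it by $\pi$, and $m=2$ in the latter case. Therefore,
$$u\circ\si=1/\bar u,\qquad Z_\tau=\{u=e^{2\pi i\tau}\}.$$
After shrinking $\delta$, we can choose the complex structures so that $u$ is fiberwise holomorphic.

For $\tau\in\R$, define near $\Gamma$
$$f_\tau=e^{\pi i\tau}\,\frac{1-e^{-2\pi i\tau}u}{1-u}.$$
A direct computation gives
\begin{equation}\label{f_eq}
f_\tau\circ\si=\overline{f_\tau},\qquad f_{\tau+1}=-f_\tau,\qquad f_\tau\cdot(u-1)=e^{-\pi i\tau}(u-e^{2\pi i\tau}).
\end{equation}
Let $\chi(t)$ be a smooth function equal to $1$ near $0$ and to $0$ near $-\delta$. Since $|u|<1$ for $t<0$, we can redefine $f_\tau$ on $-\delta<t<0$ as
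$$e^{\pi i\tau}\exp\Big(\chi(t)\big(\Log(1-e^{-2\pi i\tau}u)-\Log(1-u)\big)\Big),$$
using the principal branch of the logarithm. This does not change $f_\tau$ near $\Gamma$, and the result extends by the constant $e^{\pi i\tau}$ over the rest of $X_+$. We define $f_\tau$ on $\si(X_+)$ by the first identity in \eqref{f_eq}.

The first two identities in \eqref{f_eq} now hold on all of $X$, and $f_\tau$ is smooth and nowhere zero away from $\Gamma$. Near $\Gamma$, the functions $u-1$ and $u-e^{2\pi i\tau}$ are frames of $\cO(-Z_0)$ and $\cO(-Z_\tau)$. By the third identity, multiplication by $f_\tau$ is a smooth isomorphism $\cO(-Z_0)\ri\cO(-Z_\tau)$ over $X\times\R$. By the first, it commutes with the involutions. By the second, it descends to the required isomorphism over $X\times S^1$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem \ref{sharp_thm}}}]
Theorem~\ref{main_thm} shows that (1) implies (2). For the converse, we work on the double $X=B\times\C\P^1$, with $\si(z)=1/\bar z$. For a complex vector bundle $W\ri B$ and $d\in\Z$, put
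$$W\{d\}=E_1\oplus\overline{\si^*E_1},\qquad\text{where}\quad E_1=W\otimes\cO(d[0]),$$
with the involution interchanging the summands. Invariant sections of $W\{d\}$ are the same as sections of $E_1$. Thus, $W\{d\}$ has index $(d+1)W_\R$, real part $W_\R$, and degree $2d\rk_\C W$.

Let $V\ri B$ be a real vector bundle and $p=\rk_\C W$. The Real bundles
$$(V\otimes\C)\oplus W\{-1\}\oplus\C^p\{0\},\qquad (V\otimes\C)\oplus W\{0\}\oplus\C^p\{-1\}$$
have isomorphic real parts and equal degrees. Their indices are $V+2p$ and $V+W_\R$. Hence, (2) implies that
\begin{equation}\label{inv_eq}
P(V\oplus W_\R)=P(V)\qquad\text{for all }B,\,V,\,W.
\end{equation}

For odd $j$, the class $s_j+w_j$ is a polynomial in $w_1,\dots,w_{j-1}$. So $s_1,s_3,\dots$ and $w_2,w_4,\dots$ are free polynomial generators of $\Z_2[w_1,w_2,\dots]$, and we can write $P=Q(s_1,s_3,\dots;w_2,w_4,\dots)$. The odd Stiefel-Whitney classes of $W_\R$ vanish. Therefore,
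$$s_j(V\oplus W_\R)=s_j(V),\qquad w_{2j}(V\oplus W_\R)=\sum_{i=0}^jw_{2j-2i}(V)\,c_i(W).$$
Take $V$ and $W$ to be the tautological bundles over a product of a large real and a large complex Grassmannian. Then \eqref{inv_eq} becomes a polynomial identity in the independent variables $s_{2j-1}(V)$, $w_{2j}(V)$, and $c_j(W)$, with $j\geq1$. Setting all $w_{2j}(V)$ equal to zero gives
$$Q(s_1,s_3,\dots;c_1,c_2,\dots)=Q(s_1,s_3,\dots;0,0,\dots),$$
which is (1). If $V$ is a line bundle and $j\geq2$, then $w_j(V)=0$, while $w_j(V\oplus W_\R)$ is $c_{j/2}(W)$ or $w_1(V)c_{(j-1)/2}(W)$. So \eqref{inv_eq} fails for $P=w_j$.

It remains to verify the last statement. Over $B\times D^2$, the bundle $E$ is the pull-back of $F|_{B\times1}\otimes\C$, and so $E\cong E'$. The equivariant classes of the double restrict on $X^\si$ to classes determined by $F$. The restriction $H^*_\si(X)\ri H^*_\si(X^\si)$ is injective, because the connecting homomorphism of the pair $(X,X^\si)$ is the composition of the surjections
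$$H^*_\si(X^\si)\ri H^*(B\times\prt D^2)\ri H^{*+1}\big(B\times(D^2,\prt D^2)\big)=H^{*+1}_\si(X,X^\si).\qedhere$$
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem \ref{total_thm}}}]
Since $k\geq2g$, the spaces $H^0(X_b;A)^\si$ form a vector bundle of rank $r+1$. Over the pull-back of $X$ to $\P$, the line bundle $A\otimes_\R\ell^*$ has a tautological section, which cuts out the universal divisor. By Lemma~\ref{div_lm},
$$E_Z=\ind D+U\otimes\ell,\qquad\text{where}\quad U=-\ind(E\otimes A^{-1})\in KO(B).$$
The rank of $U$ is $r-\nu$. By \eqref{tensor_eq} and the projection formula,
$$\rho_*\big((1+a)^\nu w(E_Z)\big)=w(\ind D)\sum_{j\geq0}w_j(U)\,\rho_*\big((1+a)^{r-j}\big).$$
The term $j=0$ in the sum is $\rho_*a^r=1$. The terms with $1\leq j\leq r$ vanish, since $(1+a)^{r-j}$ is then a polynomial in $a$ of degree less than $r$. The terms with $j>r$ lie in degrees greater than $r$. This proves \eqref{total_eq}.

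If $g\neq1$, we can take $A$ to be a power of the vertical tangent or cotangent bundle. If $Z$ is a marking, we can take a power of $\cO(Z)$. If $g=1$ and $X^\si\neq\emptyset$, let $\Gamma=X^\si$. If $g=1$ and $X^\si=\emptyset$, the conformal class of each $X_b/\si$ contains a unique flat metric of area one. This flat Klein bottle has exactly two one-sided simple closed geodesics; let $\Gamma$ be their preimage in $X$. In both cases, $\si$ acts on each circle of $\Gamma$ as the identity or the antipodal map. The pull-back of $X$ to the associated bundle $\cT$ thus carries a real divisor of positive degree, and $\Pi^*$ is injective by Lemma~\ref{torus_lm}.
\end{proof}

\section{Determinant lines over loops of symmetric surfaces}\label{loop_sec}

In this section, $X\ri S^1$ is the mapping torus of Theorem~\ref{loop_thm}, and
$$\Phi(E)=\lr{w_1(\ind E),S^1}\in\Z_2.$$
Since $X$ is oriented and $\si$ reverses the orientation, $X-Y\ri N-Y$ is the orientation double cover. We call a Real line bundle $\cL$ \textsf{even} if $\cL^\si$ is orientable along every fiber of every $Y_i\ri S_i$.

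The number $e(\cL)$ of an even line bundle is a relative Euler number of the plane bundle $\cL/\si$ over $C$. On each circle of $\prt C$, a nowhere zero real section is unique up to sign and positive scaling. The sign is irrelevant, because the double cover is trivial over a collar of this circle in $C$, so that $\cL/\si$ is a complex line bundle there. Thus, $e(\cL)$ is well-defined. Multiplying sections shows that it is additive under tensor products.

We deduce Theorem~\ref{loop_thm} from two propositions. The second is a cohomological form of \cite[Proposition 1.2]{Cr1}; we include a proof for completeness.

\begin{prop}\label{even_prop}
If $\cL$ is an even Real line bundle, then
$$\Phi(\cL)=\eps(\phi)+e(\cL)+\sum_i\lr{w_1(\cL^\si),\alpha_i}.$$
\end{prop}

\begin{prop}\label{det_prop}
For every Real bundle $E$,
$$\Phi(E)=\Phi(\Ltop E)+(n-1)\eps(\phi)+\lr{w_2(F),Y}.$$
\end{prop}

We use two kinds of real divisors: sections $\alpha$ of the bundles $Y_i\ri S_i$, and the preimages in $X$ of sections $\gamma$ of $N-Y\ri S^1$. The real part of $\cO(\gamma)$ is trivial. The class $w_1(\cO(\alpha)^\si)$ is the Poincar\'e dual $\alpha^\vee$ of $\alpha$ in $Y$, and $\lr{\alpha^\vee,\alpha}=\kappa_i$.

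\begin{lem}\label{twist_lm}
Let $\cL$ be a Real line bundle and $\C$ be the trivial one. Then, $\Phi(\C)=\eps(\phi)$ and
\begin{align}
\Phi(\cL)+\Phi(\cL(-\alpha))&=\lr{w_1(\cL^\si),\alpha}+d_i-1,\label{alpha_eq}\\
\Phi(\cL)+\Phi(\cL(-\gamma))&=\lr{w_1(N),\gamma}.\label{gamma_eq}
\end{align}
\end{lem}

\begin{proof}
The kernel of $\bp$ on $\C$ consists of the real constants. Taking $(0,1)$-parts of harmonic forms identifies its cokernel with $H^1(\Si;\R)^\si=H^1(\Si/\si;\R)$. This gives the first claim. The other two follow from Lemma~\ref{div_lm}. The bundle $\cL_\alpha\ri S^1$ is the direct image of $\cL^\si|_\alpha$ under a connected cover of degree $d_i$, so its holonomy is a signed cyclic permutation matrix. The bundle $\cL_\gamma$ has rank two, and its holonomy is complex linear or antilinear according to whether $\gamma$ lifts to a loop in $X$.
\end{proof}

\begin{lem}\label{gen_lm}
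A Real line bundle with trivial real part is a tensor product of bundles $\cO(\gamma)^{\pm1}$. Every Real line bundle is a tensor product of bundles $\cO(\gamma)^{\pm1}$ and $\cO(\alpha)^{\pm1}$.
\end{lem}

\begin{proof}
A trivialization of $\cL^\si$ extends to a trivialization of the Real bundle $\cL$ near $Y$. The involution is free on $X-Y$. By the exponential sequence, Real line bundles trivialized near $Y$ are classified by their first Chern classes in
$$H^2(N,Y;\widetilde\Z)\cong H_1(N;\Z),$$
where $\widetilde\Z$ is the orientation system of $N$. The class of $\cO(\gamma)$ is $\pm[\gamma]$. Since the fibers of $N\ri S^1$ are connected, every loop of degree one over $S^1$ is homotopic to a section. Such loops generate $H_1(N;\Z)$, which proves the first claim.

The group $H_1(Y_i;\Z_2)$ is generated by $\alpha_i$ and a fiber, and so by two sections. Thus, the classes $\alpha^\vee$ span $H^1(Y)$, and the second claim follows from the first.
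\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem \ref{loop_thm}}}]
The line bundle $\cL=\Ltop E\otimes\cO(-\sum_i\mu_i\alpha_i)$ is even, and
$$\lr{w_1(\cL^\si),\alpha_i}=\lr{w_1(F),\alpha_i}+\mu_i\kappa_i.$$
Applying \eqref{alpha_eq} once for each $i$ with $\mu_i=1$, we find that
$$\Phi(\Ltop E)=\Phi(\cL)+\sum_i\mu_i\big(\lr{w_1(F),\alpha_i}+d_i-1\big).$$
The theorem now follows from Propositions~\ref{even_prop} and~\ref{det_prop}.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition \ref{even_prop}}}]
Let $\Delta(\cL)$ be the sum of the two sides of the formula. By Lemma~\ref{twist_lm}, $\Delta(\C)=0$. The canonical section of $\cO(\gamma)$ shows that
$$e(\cO(\gamma))=\gamma\cdot C=\lr{w_1(N),\gamma}.$$
By \eqref{gamma_eq}, $\Delta$ is therefore unchanged by tensoring with $\cO(\gamma)$. By Lemma~\ref{gen_lm}, $\Delta(\cL)=0$ whenever $\cL^\si$ is trivial.

Choose a closed interval $I\subset S_i$ over which no circle of $\prt C$ lies. Let $\alpha_i'$ be a section which agrees with $\alpha_i$ outside $I$ and winds once more around the fiber over $I$. Put $P_i=\cO(\alpha_i-\alpha_i')$. This bundle is even, and $w_1(P_i^\si)$ is dual to a fiber of $Y_i$. Its canonical section trivializes it outside $Y_i|_I$, and so $e(P_i)=0$.

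Let $x=w_1(\cL^\si)$. Applying \eqref{alpha_eq} to $\cL(\alpha_i)$ with each of the sections $\alpha_i$ and $\alpha_i'$ gives
$$\Phi(\cL)+\Phi(\cL\otimes P_i)=\lr{x+\alpha_i^\vee,\alpha_i+\alpha_i'}=1,$$
since $\alpha_i+\alpha_i'$ is homologous to a fiber mod~$2$ and $\cL$ is even. Tensoring with $P_i$ also changes $\lr{x,\alpha_i}$ by $1$. Thus, it preserves $\Delta$. The real part of any even line bundle becomes trivial after tensoring with some of the $P_i$, and the claim follows.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition \ref{det_prop}}}]
Let $\cL$ and $\cL'$ be Real line bundles, and let $x$ and $x'$ be the first Stiefel-Whitney classes of their real parts. By \eqref{alpha_eq} and \eqref{gamma_eq}, the quantity
$$\Phi(\cL\otimes\cL')+\Phi(\cL')+\lr{xx',Y}$$
is unchanged when $\cL'$ is tensored with $\cO(-\alpha)$ or $\cO(-\gamma)$. By Lemma~\ref{gen_lm}, it equals its value $\Phi(\cL)+\eps(\phi)$ at $\cL'=\C$. Together with the Whitney formula, this shows that
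$$\Psi(E)=\Phi(E)+\Phi(\Ltop E)+(n-1)\eps(\phi)+\lr{w_2(F),Y}$$
is additive under direct sums. Since $\Psi$ vanishes on line bundles, we may add Real line bundles to $E$ without changing $\Psi(E)$.

Every real line bundle over $Y$ is the real part of a Real line bundle, by the proof of Lemma~\ref{gen_lm}. We can thus arrange that $w_1(F)=0$. If $\lambda$ and $\lambda'$ are line bundles over $Y$ with classes $x$ and $x'$, then
$$w\big((\lambda\otimes\lambda')\oplus3\lambda\oplus3\lambda'\big)=1+xx'.$$
Since such products span $H^2(Y)$, we can also arrange that $w_2(F)=0$ and $n\geq3$. The bundle $F$ is then trivial.

Choose $n-1$ independent sections of $F$. The space of $(n-1)$-frames in $\C^n$ is $2$-connected and $\dim N=3$. So these sections extend to independent invariant sections of $E$ over $X$. Thus, $E\cong\Ltop E\oplus\C^{n-1}$ and $\Psi(E)=0$.
\end{proof}

\section{Tangential structures on moduli spaces}\label{moduli_sec}

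\begin{proof}[{\bf\emph{Proof of Corollary \ref{str_cor}}}]
The Bott sequence
$$K(B)\ri KO(B)\ri KO^{-1}(B)\subset KO(B\times S^1)$$
is exact, where the first map forgets the complex structure and the second is multiplication by $\Theta-1$; see \cite[Section III.5]{Ka}. Thus, (1) follows from \eqref{ko_eq}.

For (2), recall that $\frac{p_1}{2}$ is additive, is independent of the spin structure, and reduces to $w_4$ mod~$2$. Let $U$ be an orientable virtual bundle of even rank. By \eqref{mob_eq}, $U\otimes(\Theta-1)$ is spin. The class
$$\xi(U)=\prt\Big(\frac{p_1}{2}\big(U\otimes(\Theta-1)\big)\Big)\in H^3(B;\Z)$$
is natural and additive. It vanishes on trivial bundles of even rank, since $2(\Theta-1)=0$. So it comes from $H^3(BSO;\Z)=\{0,W_3\}$. By \eqref{mob_eq}, its mod~$2$ reduction is $s_3(U)=w_3(U)$. Hence, $\xi=W_3$.

If $G$ is spin, \eqref{main_eq} shows that $U=\ind D-G_0$ is orientable and of even rank. Since $G_0$ is spin, $\ind D$ is orientable, and \eqref{red_eq} gives
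$$W_3(\ind D)=W_3(U)=-\prt\big(\tfrac{p_1}{2}(G)\big).$$
The sign is immaterial, as $2W_3=0$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary \ref{open_cor}}}]
By the deformation exact sequence, in $KO(B)$
$$TB=\ind(TM,TL)-\ind(T\Si,T\prt\Si)+\sum_xT_x\prt\Si+\sum_zT_z\Si,$$
where $x$ and $z$ run over the boundary and interior marked points and $(TM,TL)$ is pulled back to the domains. The bundles in the first sum are trivial and those in the second are complex. The boundary condition $T\prt\Si$ is a trivial bundle. By Theorem~\ref{main_thm} and Corollary~\ref{str_cor}, only the first term contributes to $s_j$ with $j\geq1$ and to $W_3$, and its contributions are as stated.

If $\frac{p_1}{2}(TL)$ extends over $M$, its pull-back to $\Gamma=\prt X_+$ extends over $X_+$. Its integral over the fibers of $\Gamma\ri B$ then vanishes. Thus, $TB$ is orientable with $W_3(TB)=0$, and so it admits a spin$^c$ structure.
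\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary \ref{real_cor}}}]
A loop in the moduli space determines a mapping torus $X$ and an equivariant map $u\!:X\ri M$. Since $c$ is free, so is $\si$, and $N$ is closed. For any Real line bundle $\cL$, Wu's formula gives
$$e(\cL)=\lr{w_1(N)\,w_2(\cL/\si),N}=\lr{Sq^1w_2(\cL/\si),N}.$$
This vanishes for $\cL=u^*\Ltop TM$ by assumption. It also vanishes for the vertical tangent bundle $T\Si$, because $w_2(T\Si/\si)=w_2(N)=w_1(N)^2$ on the closed $3$-manifold $N$. The tangent bundle of the moduli space restricts on the loop to $\ind(u^*TM)-\ind(T\Si)$. By Theorem~\ref{loop_thm}, its first Stiefel-Whitney class takes the value $(n+1)\eps(\phi)$ on the loop. This is zero for odd $n$.
\end{proof}

\end{document}
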